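\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\wb}{\overline}
\newcommand{\wht}[1]{\widehat{\widetilde{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Classification of oscillatory solutions]{Classification of oscillatory solutions for the Adler-Bobenko-Suris lattice equations and the lattice Gel'fand-Dikii hierarchy}
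\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a periodic solution of a lattice equation oscillatory if its periods survive every B\"acklund transformation. For arbitrary periods, we determine all regular oscillatory solutions of the Adler-Bobenko-Suris equations, including $\mathrm{Q4}$, and all oscillatory solutions of the lattice Gel'fand-Dikii hierarchy, including the lattice potential Boussinesq equation. The former are described by pairs of plane trees. The latter are parametrized by products of two Springer fibres and are given by determinants. We find exactly which families can be reached by Cauchy matrix solutions with ``fake'' nonautonomous plane wave factors; for large periods, almost none can. We also determine the tori on which the lattice potential Korteweg-de Vries equation has any solution at all. In particular, the number of sites must be even.
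\end{abstract}

\keywords{Adler-Bobenko-Suris lattice equations, lattice Gel'fand-Dikii hierarchy, oscillatory solutions, Cauchy matrix approach, Springer fibres}

\maketitle

\section{Introduction}

A quadrilateral equation
\begin{align}
\label{eq-Q}
Q(u,\wt u,\wh u,\wht u;\alpha,\beta)=0,\qquad u=u(n,m),\quad \wt u=u(n+1,m),\quad \wh u=u(n,m+1),
\end{align}
that is consistent around the cube serves as its own B\"acklund transformation \cite{BS,NW}. Under symmetry and tetrahedron assumptions, the affine linear equations of this kind make up the Adler-Bobenko-Suris (ABS) list \cite{ABS}, recalled in Appendix A. Its simplest member $\mathrm{H1}$ is the lattice potential Korteweg-de Vries equation, and its most general member is $\mathrm{Q4}$. The equation $\mathrm{H1}$ is also the case $N=2$ of the lattice Gel'fand-Dikii (GD) hierarchy \cite{GD}. The case $N=3$ is the lattice potential Boussinesq (lpBSQ) equation, whose relatives and extensions are studied in \cite{H,HZ,ZZN}. For $N=4$ see \cite{TZZ}.

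Soliton solutions of these equations have been obtained by the Cauchy matrix approach \cite{NAH,ZZ,FZZ} and, for $\mathrm{Q4}$, by B\"acklund transformations \cite{AN}. Solutions of period two, named oscillatory solutions, were found for equations of Korteweg-de Vries type in \cite{WZZ,FZ}. The most general construction known to us is due to Yan, Sun and Zhao \cite{YSZ}. They multiplied the lattice parameters in the plane wave factors by site-dependent roots of unity. In this way they obtained solutions of period two, in one or both directions, for the ABS equations other than $\mathrm{Q4}$, and solutions of period three for the lpBSQ equation, with counterparts for its relatives. They pointed to the GD hierarchy as a further application and regarded the extended BSQ equations as inaccessible to the method. Solutions with period two in one direction have recently appeared for torqued ABS equations as well \cite{WZ}.

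These works construct examples. To ask for all oscillatory solutions one needs a definition that does not refer to a formula. The examples have the feature that adding a soliton, of any wave number and phase, does not destroy the period. We take this as the definition.

\begin{Definition}
A solution is \emph{$r$-oscillatory in $n$} if it and all its B\"acklund transforms have period $r$ in $n$. It is \emph{oscillatory with periods $(r,r')$} if it is $r$-oscillatory in $n$ and $r'$-oscillatory in $m$. If only one of the two conditions is imposed, we speak of a \emph{semi-oscillatory} solution. Periods need not be minimal.
\end{Definition}

Our aim is to classify these solutions. The results are the following.
\begin{itemize}
\item For each ABS equation, $\mathrm{Q4}$ included, the periods of a regular oscillatory solution are even. Those with periods $(2d,2e)$ form $C_dC_e$ irreducible families of dimension $d+e+1$, where $C_d$ is the Catalan number (Theorem \ref{T-ABS}).
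\item For $\mathrm{H1}$, a parity restriction holds for all doubly periodic solutions, oscillatory or not. A solution on $\Z^2/\Lambda$ exists if and only if $\Lambda$ has even index and contains neither $(1,1)$ nor $(1,-1)$ (Theorem \ref{T-H1}).
\item For the $N$-th GD equation the periods of an oscillatory solution have the form $(Nd,Ne)$. These solutions form a dense open subset of the product of an affine space and two Springer fibres, and they are given by explicit determinants (Theorem \ref{T-GD}).
\item The scheme of \cite{YSZ}, even with arbitrary sequences of roots of unity, is dense in only polynomially many of the exponentially many GD families. We find their exact number (Theorem \ref{T-PWF}). For the lpBSQ equation it is dense among all $(3,3)$-periodic solutions, but in only $144$ of the $1764$ oscillatory families with periods $(9,9)$.
\end{itemize}
Theorems \ref{T-ABS} and \ref{T-GD} characterize the semi-oscillatory solutions too.

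Several of our tools are borrowed. The reducibility of ABS equations at equal parameters and the factorization of products of Lax matrices were used by Adler and Veselov \cite{AV}. Proposition \ref{P-tree} is a discrete analogue of the theorem that paths with trivial signature are tree-like \cite{HL}. For periodic Darboux transforms in terms of monodromy, see \cite{CLO}. The use of a $2$-adic absolute value to prove a parity statement is Monsky's idea \cite{M}. Section 3 works in the Sato Grassmannian \cite{SW}, whose relation to Cauchy matrices is discussed in \cite{T}. The connection between closed chains of modules and Springer fibres is well known (cf.\ \cite{FKK}), and the facts that we need about their components are due to Spaltenstein \cite{Sp} and Fresse \cite{F}.

Section 2 treats the ABS list, and Section 3 treats the GD hierarchy and the BSQ-type equations. Section 4 states the scope of the results and an open question.

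\section{The ABS lattice equations and oscillatory solutions}

\subsection{B\"acklund transformations and trees}

Let $Q$ be one of the polynomials in Appendix A. We write
\[
Q(u,\wt u,v,\wt v;\alpha,\gamma)=q_3v\wt v+q_2v+q_1\wt v+q_0,\qquad
L(u,\wt u;\gamma)=\begin{pmatrix}-q_2&-q_0\\ q_3&q_1\end{pmatrix},
\]
so that $L$ is the matrix of the M\"obius map $v\mapsto\wt v$. Besides consistency around the cube, we use three standard properties \cite{ABS,AV}.
\begin{itemize}
\item[(P1)] Up to sign, $Q$ is invariant under the symmetries of the square, with $\alpha$ and $\beta$ attached to the edges. In particular, $L(\wt u,u;\gamma)$ and $L(u,\wt u;\gamma)$ give mutually inverse maps whenever they are invertible.
\item[(P2)] $\det L(u,\wt u;\gamma)=\kappa(\alpha,\gamma)h(u,\wt u;\alpha)$, where $h$ is a nonzero polynomial, symmetric in $u,\wt u$, and $\kappa(\alpha,\gamma)\ne0$ exactly when $Q(\,\cdot\,;\alpha,\gamma)$ is irreducible.
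\item[(P3)] $Q(u,\wt u,v,\wt v;\alpha,\alpha)=c(\alpha)(u-\wt v)(\wt u-v)$.
\end{itemize}
We exclude the degenerate values of $\alpha,\beta$ at which a coefficient is infinite or $c(\alpha)c(\beta)\kappa(\alpha,\beta)=0$.

A solution $u:\Z^2\to\C$ is \emph{regular} if $h(u,\wt u;\alpha)$ and $h(u,\wh u;\beta)$ vanish nowhere. Every solution of $\mathrm{H1}$ is regular. For $\gamma$ with $\kappa(\alpha,\gamma)\kappa(\beta,\gamma)\neq0$, a \emph{B\"acklund transform} of a regular solution is a function $v:\Z^2\to\mathbb P^1$ satisfying
\begin{align}
\label{BT}
Q(u,\wt u,v,\wt v;\alpha,\gamma)=0,\qquad Q(u,\wh u,v,\wh v;\beta,\gamma)=0.
\end{align}
By consistency around the cube these M\"obius maps are compatible on generic quadrilaterals, and by continuity they are compatible on all regular ones. Hence $v(0,0)$ can be chosen freely.

The \emph{contour walk} $t(0),t(1),\dots,t(2d)=t(0)$ of a rooted plane tree with $d$ edges starts at the root and goes round the tree, crossing each edge once in each direction. We extend it periodically to $\Z$. There are $C_d=\frac1{d+1}\binom{2d}{d}$ such trees, and a tree is determined by the relation $t(n)=t(n')$.

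\begin{Proposition}
\label{P-tree}
Let $u_0,\dots,u_r\in\C$ satisfy $h(u_i,u_{i+1};\alpha)\ne0$. Suppose that
\[
L(u_{r-1},u_r;\gamma)\cdots L(u_1,u_2;\gamma)L(u_0,u_1;\gamma)
\]
is a scalar matrix for all $\gamma\neq\alpha$ near $\alpha$. Then $r=2d$ and $u_n=U(t(n))$, where $t$ is the contour walk of a rooted plane tree with $d$ edges and $U$ is a function on its vertices.
\end{Proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By (P3),
\[
L(u,\wt u;\alpha)=c(\alpha)\begin{pmatrix}u\\1\end{pmatrix}(1,\,-\wt u).
\]
For $r\ge1$ the product at $\gamma=\alpha$ therefore equals
\[
c(\alpha)^r\prod_{i=1}^{r-1}(u_{i-1}-u_{i+1})\begin{pmatrix}u_{r-1}\\1\end{pmatrix}(1,\,-u_1).
\]
This matrix is scalar by continuity and has rank at most one, so it is zero. Thus $r\geq2$ and $u_{i-1}=u_{i+1}$ for some $i$. By (P1) and (P2), the two factors containing $u_i$ multiply to a nonzero scalar for $\gamma\ne\alpha$ near $\alpha$. Delete $u_i,u_{i+1}$ and apply the induction hypothesis. To the resulting tree attach a leaf with value $u_i$ at the corner visited at time $i-1$.
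\end{proof}

\subsection{Classification}

\begin{Thm}
\label{T-ABS}
The following holds for every equation of the ABS list.

\textup{(i)} A regular solution is $r$-oscillatory in $n$ if and only if $r=2d$ and $u(n,m)=U(t(n),m)$ for the contour walk $t$ of a rooted plane tree with $d$ edges.

\textup{(ii)} A regular solution is oscillatory with periods $(2d,2e)$ if and only if
\begin{align}
\label{fold}
u(n,m)=U(t(n),t'(m))
\end{align}
for the contour walks of trees $\cT,\cT'$ with $d$ and $e$ edges. For each pair $(\cT,\cT')$, these solutions are parametrized by their $d+e+1$ values on the coordinate axes, which range over a nonempty Zariski open subset of $\C^{d+e+1}$. The $C_dC_e$ families so obtained are the irreducible components of the variety of regular oscillatory solutions with these periods.
\end{Thm}

\begin{proof}
Suppose that one row of $u$ is a function of $t(n)$. The first equation in \eqref{BT} attaches a M\"obius map to each oriented edge of the tree, and opposite orientations carry inverse maps. Since a tree has no cycles, every solution $v$ of that equation along the row is a function of $t(n)$ too. This proves the ``if'' part of (i).

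Conversely, let $u$ be $r$-oscillatory in $n$. As $v(0,0)$ is arbitrary, the row $m=0$ satisfies the hypothesis of Proposition \ref{P-tree}, so it is a function of $t(n)$. By (P1), the two neighbours of any row solve the first equation in \eqref{BT} over that row, with $\gamma=\beta$. The previous paragraph then shows inductively that all rows are functions of $t(n)$. This proves (i), and \eqref{fold} follows by applying (i) in both directions.

Now fix $\cT,\cT'$ with roots $o,o'$. By (P1), the function \eqref{fold} is a solution exactly when $U$ satisfies the equation on each square (edge)$\times$(edge) of $\cT\times\cT'$, in any one orientation. If $a^-,b^-$ are the parents of $a,b$, the square with corners $(a^-,b^-)$ and $(a,b)$ determines $U(a,b)$. This recursion starts from the values $U(a,o')$ and $U(o,b)$, and it uses every square exactly once. The data that lead to finite values, with $h\ne0$ on all edges, form a Zariski open set.

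To see that this set is nonempty, consider a rectangle $[o,a]\times[o',b]$ formed by two paths from the roots. Each step of the recursion flips one corner of a staircase joining $(o,b)$ to $(a,o')$. The flip is a birational change of the values on the staircase, because $Q$ is irreducible and affine linear. So for independent initial data the values on every staircase are algebraically independent. Every edge lies on such a staircase, and therefore none of the finitely many factors $h$ vanishes identically.

Each family is thus irreducible of dimension $d+e+1$. It is closed in the set of regular periodic solutions, because \eqref{fold} is a set of linear conditions. Different pairs of trees give different families, since for generic data $u(n,0)=u(n',0)$ holds only if $t(n)=t(n')$, and likewise in $m$. Hence the families are the irreducible components.
\end{proof}

\subsection{Exact solutions}

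Let $f_i,g_j\in\{1,-1\}$, and define walks on $\Z$ by $s(n+1)-s(n)=f_n$ and $s'(m+1)-s'(m)=g_m$, with $s(0)=s'(0)=0$. If $U$ solves an ABS equation on $\Z^2$, then by (P1) so does
\begin{align}
\label{line}
u(n,m)=U(s(n),s'(m)).
\end{align}
The ABS solutions of \cite{YSZ} have this form, with $U$ an ordinary Cauchy matrix solution. Indeed, their plane wave factor is built from
\[
\prod_{i=0}^{n-1}\frac{f_ip+k}{f_ip-k}=\Big(\frac{p+k}{p-k}\Big)^{s(n)},
\]
and their background terms depend on $n$ through $s(n)$ in the same way. Taking for $U$ the multi-soliton solutions of \cite{AN}, with $f_i=(-1)^i$ and with $g_j=(-1)^j$ or $g_j=1$, gives the counterparts of these solutions for $\mathrm{Q4}$.

Most families in Theorem \ref{T-ABS} do not arise from closed walks on a line. A walk on $\Z$ of period $2d$ visits at most $d+1$ points, with equality only if it is the contour walk of a path. A generic member of the family $(\cT,\cT')$ takes $d+1$ different values on the row $m=0$. It can therefore be written as \eqref{line} with a $2d$-periodic $s$ only if $\cT$ is a path, which is the case for just $d$ of the $C_d$ trees.

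The first other tree is the star with three edges. For two stars the solution of $\mathrm{Q4}$ reads
\begin{gather*}
u(2i,2j)=c_0,\qquad u(2i+1,2j)=a_i,\qquad u(2i,2j+1)=b_j,\\
u(2i+1,2j+1)=\frac{s_1c_0a_i-s_2c_0b_j-s_3a_ib_j+s_1s_2s_3}{s_2a_i-s_1b_j+s_3c_0-\mathsf k^2s_1s_2s_3\,c_0a_ib_j},
\end{gather*}
where $s_1=\sn\alpha$, $s_2=\sn\beta$, $s_3=\sn(\alpha-\beta)$, and the constants $c_0$, $a_i=a_{i+d}$, $b_j=b_{j+e}$ are generic.

\subsection{The periods of H1}

We now drop the condition on B\"acklund transforms and consider arbitrary complex solutions of
\begin{align}
\label{H1}
(u-\wht u)(\wh u-\wt u)=\alpha-\beta\neq0 .
\end{align}

\begin{Thm}
\label{T-H1}
Let $\Lambda\subset\Z^2$ be a subgroup of finite index. Equation \eqref{H1} has a $\Lambda$-periodic solution if and only if the index of $\Lambda$ is even and $(1,1),(1,-1)\notin\Lambda$. In particular, no solution has an odd period in $n$ and an odd period in $m$.
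\end{Thm}

\begin{proof}
After rescaling $u$ we may assume $\alpha-\beta=1$. Put $G=\Z^2/\Lambda$.

\emph{Necessity.} Neither factor in \eqref{H1} can vanish, so $(1,\pm1)\notin\Lambda$. For $g\in G$, let $X_g$ and $Y_g$ be the two factors at the site $g$, regarded as linear forms on $\C^G$. Translating the summation variable gives $\sum\wh u\,\wht u=\sum u\wt u$ and $\sum\wt u\,\wht u=\sum u\wh u$. Hence we have the identity of quadratic forms
\begin{align}
\label{even}
\sum_{g\in G}X_gY_g=2\sum_{g\in G}u\,(\wh u-\wt u).
\end{align}
On a solution the left-hand side equals $\#G$. The values of $u$ need not be integral in any sense, so we first choose coordinates adapted to the solution.

Extend the $2$-adic absolute value from $\mathbb Q$ to a non-archimedean absolute value $|\cdot|_2$ on $\C$, and fix a solution. Consider the multigraph on $G$ whose edges are the $2\,\#G$ diagonals of the squares, with lengths $|X_g|_2$ and $|Y_g|_2$. Choose a spanning tree of minimal total length in each connected component. Let $\xi_1,\dots,\xi_l$ be the differences of $u$ along the edges of these trees. Together with one value of $u$ from each component, they form a basis of the linear forms with integer coefficients.

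Each $X_g$ is a signed sum of the $\xi_i$ on the tree path joining the ends of its diagonal. On the solution, each of these satisfies $|\xi_i|_2\le|X_g|_2$, since otherwise exchanging the two edges would shorten the tree. The same is true for $Y_g$. Now expand
\[
\sum_gX_gY_g=\sum_{i\le j}c_{ij}\,\xi_i\xi_j .
\]
By \eqref{even}, all $c_{ij}$ are even integers. If $c_{ij}\ne0$, then $\xi_i\xi_j$ occurs in the expansion of some $X_gY_g$, and so $|\xi_i\xi_j|_2\le|X_gY_g|_2=1$ on the solution. It follows that $|\#G|_2\le|2|_2<1$. Thus $\#G$ is even.

\emph{Sufficiency.} A subgroup of even index lies in one of the three subgroups of index two. If $n$ is even on $\Lambda$, take $u=(-1)^n/2$. If $m$ is even on $\Lambda$, take $u=\sqrt{-1}\,(-1)^m/2$.

Suppose that $n+m$ is even on $\Lambda$. The characters of $G$ that are trivial on $(1,1)$, and those that are trivial on $(1,-1)$, form two proper subgroups of the dual group. No group is a union of two proper subgroups. So $G$ has a character $\chi=a^nb^m$ with $ab\ne1$ and $a\ne b$. Set $u=\chi$ where $n+m$ is even and $u=c_0/\chi$ where it is odd. At every site the left-hand side of \eqref{H1} equals $c_0(a-b)(1-ab)/(ab)$, which is $1$ for a suitable $c_0$.
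\end{proof}

\begin{Remark}
\label{R-non}
If $a^2\neq1$, the last solution never satisfies $u(n-1,m)=u(n+1,m)$. By Theorem \ref{T-ABS} it is doubly periodic but not oscillatory.
\end{Remark}

\section{The lattice GD hierarchy and oscillatory solutions}

\subsection{The equations and their Lax pair}

Let $N\ge2$, $\alpha\ne\beta$ and $\nu=N(N-1)/2$. The unknown is $w=(w_{ij}):\Z^2\to\C^\nu$, where $i,j\geq0$ and $i+j\le N-2$. We abbreviate
\[
x=w_{00},\quad u_i=w_{i0},\quad v_j=(-1)^jw_{0j},\quad u_{-1}=1,\quad v_{-1}=-1,\quad \Delta=\wh x-\wt x .
\]
By the $N$-th lattice GD equation we mean the system
\begin{subequations}
\label{GD}
\begin{gather}
\label{GD-a}
\wt w_{i,j+1}+w_{i+1,j}=\wt w_{i0}w_{0j},\qquad \wh w_{i,j+1}+w_{i+1,j}=\wh w_{i0}w_{0j}\qquad(i+j\le N-3),\\
\label{GD-b}
\Delta\sum_{j=-1}^{N-2}v_j\,\wht u_{N-3-j}=\alpha-\beta .
\end{gather}
\end{subequations}
This is the hierarchy of \cite{GD} with the background absorbed into the fields, and with enough fields retained to close the system on one quadrilateral. For $N=2$ it is \eqref{H1}. For $N=3$, with $y=w_{10}$ and $z=w_{01}$, it is the lpBSQ equation
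\begin{align}
\label{BSQ}
\wt z=x\wt x-y,\qquad \wh z=x\wh x-y,\qquad z=x\wht x-\wht y-\frac{\alpha-\beta}{\wh x-\wt x},
\end{align}
which appears in \cite{YSZ} with $\alpha=-p^3$ and $\beta=-q^3$.

Define $\wt\varphi=\cL\varphi$, for $\varphi=(\varphi_0,\dots,\varphi_{N-1})^T$, by
\begin{align}
\label{Lax}
\wt\varphi_i=\varphi_{i+1}-\wt u_i\varphi_0\quad(0\le i\le N-2),\qquad
\sum_{j=-1}^{N-2}v_j\wt\varphi_{N-2-j}=(\alpha-\lambda)\varphi_0 ,
\end{align}
and define $\wh\varphi=\cM\varphi$ in the same way with hats and $\beta$. These matrices are polynomial in $\lambda$, with determinants $\pm(\lambda-\alpha)$ and $\pm(\lambda-\beta)$.

\begin{Proposition}
\label{P-Lax}
Assume \eqref{GD-a}. Then \eqref{GD-b} implies $\wh\cL\cM=\wt\cM\cL$. Conversely, \eqref{GD-b} holds if $\wh\cL\cM\varphi=\wt\cM\cL\varphi$ for one vector with $\varphi_0\ne0$.
\end{Proposition}

\begin{proof}
The relations \eqref{GD-a} and their shifts give
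\[
\wh u_{i+1}-\wt u_{i+1}=\Delta\wht u_i,\qquad \wh v_{i+1}-\wt v_{i+1}=-\Delta v_i\qquad(-1\le i\le N-3).
\]
Hence
\begin{align}
\label{diff}
\wt\varphi_i-\wh\varphi_i=\Delta\,\wht u_{i-1}\varphi_0
\end{align}
for $i\le N-2$. Subtracting the last equation of \eqref{Lax} from its hat version shows that, when $\varphi_0\neq0$, the case $i=N-1$ of \eqref{diff} is equivalent to \eqref{GD-b}. The identities \eqref{diff} for $1\le i\le N-1$ say precisely that $\wh\cL\cM\varphi$ and $\wt\cM\cL\varphi$ have the same components with indices $0,\dots,N-2$. This proves the converse.

Assume \eqref{GD-b}, and denote the common components by $\psi_i=\wt\varphi_{i+1}-\wht u_i\wt\varphi_0$. Then
\begin{align}
\label{key}
\begin{split}
\Delta\sum_{j=-1}^{N-3}v_j\psi_{N-3-j}&=\Delta\sum_{j=-1}^{N-2}v_j\big(\wt\varphi_{N-2-j}-\wht u_{N-3-j}\wt\varphi_0\big)\\
&=(\alpha-\lambda)\Delta\varphi_0-(\alpha-\beta)\wt\varphi_0=(\lambda-\alpha)\wh\varphi_0-(\lambda-\beta)\wt\varphi_0 .
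\end{split}
\end{align}
The last components differ by $(\lambda-\alpha)\wh\varphi_0-(\lambda-\beta)\wt\varphi_0+\sum_{j=0}^{N-2}(\wh v_j-\wt v_j)\psi_{N-2-j}$, which vanishes by \eqref{key}.
\end{proof}

Every solution therefore has a transfer matrix $T(n,m)$, with $\wt T=\cL T$, $\wh T=\cM T$ and $T(0,0)=\bI$.

\subsection{Nets and chains}

Put $H=\C((k^{-1}))$, $\lambda=k^N$ and $R=\C[\lambda]$. Throughout the rest of this section $s=n+m$. A \emph{net} is a family of $R$-submodules $E_{n,m}\subset H$ such that
\begin{subequations}
\begin{gather}
\label{N1}
H=E_{n,m}\oplus k^{s-1}\C[[k^{-1}]],\\
\label{N2}
(\lambda-\alpha)E_{n,m}\subset E_{n+1,m}\subset E_{n,m},\qquad(\lambda-\beta)E_{n,m}\subset E_{n,m+1}\subset E_{n,m}.
\end{gather}
\end{subequations}
By \eqref{N1}, there are unique $\Phi_0,\dots,\Phi_{N-1}\in E_{n,m}$ and $w=w(n,m)\in\C^\nu$ with
\begin{align}
\label{Phi}
\Phi_i=k^s\big(P_i(w)+O(k^{i-N})\big),\qquad P_i(w)=k^i-\sum_{j=0}^{N-2-i}(-1)^jw_{ij}k^{-j-1}.
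\end{align}
The elements $\lambda^a\Phi_i$ take each degree $\geq s$ exactly once, so the $\Phi_i$ form an $R$-basis of $E_{n,m}$. We regard $\Phi$ and $P(w)$ as columns.

\begin{Proposition}
\label{P-net}
For every net, $w$ solves \eqref{GD}, and $\wt\Phi=\cL\Phi$, $\wh\Phi=\cM\Phi$. Every solution of \eqref{GD} comes from a net with $\Phi(0,0)=P(w(0,0))$.
\end{Proposition}

\begin{proof}
By \eqref{Phi}, the series $\wt\Phi_i-\Phi_{i+1}+\wt u_i\Phi_0$ is $O(k^{s-1})$. For $i+j\le N-3$, its coefficient of $k^{s-j-1}$ is
\[
(-1)^j(\wt w_{i,j+1}+w_{i+1,j}-\wt w_{i0}w_{0j}).
\]
The series lies in $E_{n,m}$, so it vanishes. Next,
\[
(\lambda-\alpha)\Phi_0=-k^{s+1}\sum_{j=-1}^{N-2}v_jk^{N-2-j}+O(k^s),\qquad \wt\Phi_i=k^{s+1+i}+O(k^s).
\]
So the element $(\lambda-\alpha)\Phi_0+\sum_jv_j\wt\Phi_{N-2-j}$ of $E_{n+1,m}$ is $O(k^s)$, and it vanishes too. The same holds with hats. This gives the Lax equations and \eqref{GD-a}, and Proposition \ref{P-Lax} gives \eqref{GD-b}.

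Given a solution, put $\Phi=T\,P(w(0,0))$. Let $\mathcal O_s$ be the set of columns whose $i$-th entry is $O(k^{s+i-N})$. The computation above shows that $\cL\,k^sP(w)\equiv k^{s+1}P(\wt w)$ modulo $\mathcal O_{s+1}$. Moreover, $\cL$ maps $\mathcal O_s$ bijectively onto $\mathcal O_{s+1}$. Indeed, in the variables $k^{-s-i}\varphi_i$ and $k^{-s-1-i}\wt\varphi_i$ it is a cyclic permutation matrix plus $O(k^{-1})$. The same holds for $\cM$, so \eqref{Phi} propagates from the origin in all four directions.

The modules $E_{n,m}=\sum_iR\Phi_i$ then satisfy \eqref{N1}. They satisfy \eqref{N2} because $\cL$, $(\lambda-\alpha)\cL^{-1}$, $\cM$ and $(\lambda-\beta)\cM^{-1}$ are polynomial.
\end{proof}

The B\"acklund transformation is a step in a third direction with parameter $\gamma\ne\alpha,\beta$. Let $\varphi$ solve the Lax pair at $\lambda=\gamma$, with $\varphi_0$ nowhere zero. Let $\wb E_{n,m}$ be the kernel of the linear form $a\Phi\mapsto a(\gamma)\varphi$ on $E_{n,m}$, where $a\in R^N$ is a row. These forms are compatible with the inclusions \eqref{N2} and do not vanish on $\Phi_0$. Hence $k^{-1}\wb E_{n,m}$ is a net. Its solution $\wb w$ is the \emph{B\"acklund transform}. Comparing coefficients as above gives
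\begin{align}
\label{GD-BT}
\wb w_{i0}=\varphi_{i+1}/\varphi_0,\qquad \wb w_{i,j+1}=\wb w_{i0}w_{0j}-w_{i+1,j}.
\end{align}

We now separate the two lattice directions. Let $R_\alpha$ be the ring of rational functions of $\lambda$ that are regular at $\alpha$. An \emph{$\alpha$-chain} is a sequence $(A_n)_{n\in\Z}$ of $R_\alpha$-modules of rows in $\C(\lambda)^N$, such that $A_0=R_\alpha^N$ and $A_{n+1}$ has codimension one in $A_n$. This forces $(\lambda-\alpha)A_n\subset A_{n+1}$.

For an $\alpha$-chain $A$ and a $\beta$-chain $B$, let $D_{n,m}$ be the set of rows in $A_n\cap B_m$ with no finite poles other than $\alpha$ and $\beta$. Define the \emph{weight} of a row $a$ as $\max_i(N\deg a_i+i)$. It equals the degree in $k$ of $aP(w^0)$, for any $w^0\in\C^\nu$. We call $(A,B)$ \emph{admissible} if, for all $n$ and $m$, no nonzero row of $D_{n,m}$ has weight less than $n+m$.

\begin{Proposition}
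\label{P-chain}
The formula $E_{n,m}=D_{n,m}P(w^0)$ gives a bijection from the triples $(w^0,A,B)$, with $w^0\in\C^\nu$ and $(A,B)$ admissible, to the solutions of \eqref{GD}. Its inverse is
\begin{align}
\label{inv}
w^0=w(0,0),\qquad A_n=R_\alpha^N\,T(n,0),\qquad B_m=R_\beta^N\,T(0,m).
\end{align}
\end{Proposition}

\begin{proof}
Let $(A,B)$ be admissible. Condition \eqref{N2} is clear. For large $l$, the module $D_{n,m}$ contains $(\lambda-\alpha)^l(\lambda-\beta)^lR^N$, whose weights are all the integers $\ge2lN$. By the Chinese remainder theorem the codimension is $2lN-s$. So $D_{n,m}$ has exactly $2lN-s$ further weights. By admissibility they are $s,\dots,2lN-1$, which gives \eqref{N1}.

The net has $\Phi(0,0)=P(w^0)$, and hence $D_{n,m}=R^NT(n,m)$. Localizing at $\alpha$ and at $\beta$ gives \eqref{inv}.

Conversely, start from a solution and define $A,B$ by \eqref{inv}. The determinants of $\cL$ and $\cM$ show that these are chains. They also show that $A_n=R_\alpha^NT(n,m)$, that $B_m=R_\beta^NT(n,m)$, and that $T$ is regular and invertible at all other finite points. Thus $D_{n,m}=R^NT(n,m)$, and $D_{n,m}P(w^0)$ is the net of Proposition \ref{P-net}. Admissibility follows from \eqref{N1}.
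\end{proof}

\subsection{Classification and exact solutions}

An $\alpha$-chain satisfying
\begin{align}
\label{closed}
A_{n+Nd}=(\lambda-\alpha)^dA_n\qquad(n\in\Z)
\end{align}
is the same thing as a complete flag in $(R/(\lambda-\alpha)^d)^N$ that is stable under $\lambda-\alpha$. These flags form the \emph{Springer fibre} $\cB_d$ of a nilpotent operator with $N$ Jordan blocks of size $d$. By Spaltenstein's theorem \cite[II.5]{Sp} (see also \cite[\S2.1]{F}), all irreducible components of $\cB_d$ have dimension $d\nu$, and they correspond to the standard Young tableaux of the $N\times d$ rectangle. By the hook length formula their number is
\[
S_d=(Nd)!\prod_{i=0}^{N-1}\frac{i!}{(d+i)!}.
\]

Let $(A,B)\in\cB_d\times\cB_e$, with the second factor taken at $\beta$. Choose $\C$-linear forms $\ell_1,\ell_2,\dots$ on $R^N$ such that $A_n\cap R^N=\{\ell_1=\dots=\ell_n=0\}$, and choose forms $\ell_1',\ell_2',\dots$ in the same way for $B$. Let $\epsilon_{aN+i}$, for $0\le i<N$, be the row with $\lambda^a$ in position $i$ and zeros elsewhere. For $n,m\ge0$, form the $s\times(s+1)$ matrix of the values of
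\[
\ell_1,\dots,\ell_n,\ell'_1,\dots,\ell'_m\qquad\text{on}\qquad\epsilon_0,\dots,\epsilon_s .
\]
Let $\tau_j(n,m)$ be the minor that omits the column $\epsilon_{s-j}$, with $\tau_0(0,0)=1$ and $\tau_j=0$ for $j>s$. Put
\[
\mathcal U=\{(A,B)\in\cB_d\times\cB_e:\ \tau_0(n,m)\ne0\ \text{ for }\ 0\le n<Nd,\ 0\le m<Ne\}.
\]

\begin{Thm}
\label{T-GD}
\textup{(i)} A solution of \eqref{GD} is $r$-oscillatory in $n$ if and only if $r=Nd$ and its chain $A$ satisfies \eqref{closed}. Every solution with period $N$ in $n$ is $N$-oscillatory in $n$.

\textup{(ii)} The variety of oscillatory solutions with periods $(Nd,Ne)$ is isomorphic to $\C^\nu\times\mathcal U$. The solution with data $(w^0,A,B)$ is given for $n,m\geq 0$ by
\begin{align}
\label{sol}
1-\sum_{j=0}^{N-2}(-1)^jw_{0j}k^{-j-1}=k^{-s}\sum_{j=0}^s(-1)^j\frac{\tau_j}{\tau_0}\,\epsilon_{s-j}P(w^0)+O(k^{-N})
\end{align}
and $w_{i+1,j}=\wt w_{i0}w_{0j}-\wt w_{i,j+1}$.

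\textup{(iii)} The set $\mathcal U$ is open and dense in $\cB_d\times\cB_e$. Hence the variety in \textup{(ii)} has exactly $S_dS_e$ irreducible components, each of dimension $(d+e+1)N(N-1)/2$.
\end{Thm}

\begin{proof}
(i) Let $w$ be $r$-oscillatory in $n$, and let $\gamma\ne\alpha,\beta$. Every vector $\varphi(0,0)$ outside countably many hyperplanes defines a B\"acklund transform. By \eqref{GD-BT}, each such vector is an eigenvector of $T(r,0)$ at $\lambda=\gamma$. So $T(r,0)$ is scalar. Its determinant is $\pm(\lambda-\alpha)^r$, whence $r=Nd$ and $T(r,0)$ is a constant multiple of $(\lambda-\alpha)^d\bI$. Now $T(n+r,0)=T(n,0)T(r,0)$ gives \eqref{closed}.

Conversely, \eqref{closed} gives $E_{n+r,m}=(\lambda-\alpha)^dE_{n,m}$. Since $(\lambda-\alpha)^d=k^r(1+O(k^{-N}))$, the uniqueness in \eqref{Phi} shows that $\Phi(n+r,m)=(\lambda-\alpha)^d\Phi(n,m)$ and that $w$ has period $r$. Thus $T(n+r,m)=(\lambda-\alpha)^dT(n,m)$, and all the transforms \eqref{GD-BT} have period $r$.

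Finally, let $w$ have period $N$ in $n$. Then $\Phi_0(n+N,m)-(\lambda-\alpha)\Phi_0(n,m)$ lies in $E_{n+1,m}$ and is $O(k^s)$, so it is zero. By their degrees, the $\Phi_0(n+j,m)$ with $j\ge0$ span $E_{n,m}$. Hence $E_{n+N,m}=(\lambda-\alpha)E_{n,m}$, which gives \eqref{closed} with $d=1$.

(ii) The module $D_{n,m}$ has no nonzero row of weight less than $s$ exactly when $\tau_0(n,m)\ne0$. By \eqref{closed}, it suffices to check one period in each direction. So $\mathcal U$ is the set of admissible pairs in $\cB_d\times\cB_e$, and Proposition \ref{P-chain} gives a bijection. By Cramer's rule, the row $\sum_j(-1)^j(\tau_j/\tau_0)\epsilon_{s-j}$ lies in $D_{n,m}$. Its product with $P(w^0)$ is monic of degree $s$, so it equals $\Phi_0$. This is \eqref{sol}. Locally the forms $\ell_i,\ell'_i$ can be chosen to depend regularly on the flags. Hence \eqref{sol} and \eqref{inv} are mutually inverse morphisms.

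(iii) Openness is clear. The connected group
\[
\mathcal G=GL_N(R/(\lambda-\alpha)^d)\times GL_N(R/(\lambda-\beta)^e)
\]
acts on $\cB_d\times\cB_e$ and preserves each component. A finite intersection of nonempty open subsets of a component is dense in it. So it suffices to show, for fixed $(n,m)$, that $\tau_0(n,m)$ is nonzero somewhere on each orbit. This is an open condition on the pair of subspaces $(A_n,B_m)$, so we may pass to the closure of the orbit of that pair.

Put $t=\lambda-\alpha$. By the Smith normal form, the orbit of $A_n$ contains a module $\bigoplus_it^{a_i}R_\alpha$ with $0\le a_i\le d$ and $\sum a_i=n$, and the exponents can be permuted. Suppose that two exponents satisfy $a\ge b+2$. The module generated by
\[
(t^{a-1},\ \varepsilon t^{b}),\qquad(0,\ t^{b+1})
\]
has exponents $(a,b)$ for $\varepsilon\ne0$ and $(a-1,b+1)$ for $\varepsilon=0$. Repeating this degeneration, we reach exponents that differ by at most one. The same applies to the exponents $b_i$ of $B_m$. After permuting them, we may take
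\[
a_i=\#\{0\le j<n:\ j\equiv i \bmod N\},\qquad b_i=\#\{n\le j<s:\ j\equiv i \bmod N\}.
\]
The $i$-th entry of a row in $D_{n,m}$ is then divisible by $(\lambda-\alpha)^{a_i}(\lambda-\beta)^{b_i}$, and $N(a_i+b_i)+i\ge s$. Thus $\tau_0(n,m)\ne0$ for this pair.
\end{proof}

For the lpBSQ equation \eqref{BSQ} with $w^0=0$, formula \eqref{sol} becomes
\begin{align}
\label{BSQ-sol}
x=\tau_1/\tau_0,\qquad z=\tau_2/\tau_0,\qquad y=x\wt x-\wt z .
\end{align}
As an example, expand a row as $a=\sum_ja^{(j)}(\lambda-\alpha)^j$ and put
\begin{align}
\label{flags}
\ell_{3j+i}(a)=a^{(j)}\xi_{j,i}\qquad(i=1,2,3),
\end{align}
where the columns $\xi_{j,1},\xi_{j,2},\xi_{j,3}$ form a basis of $\C^3$ and have period $d$ in $j$. These chains form a product of $d$ flag varieties of $\C^3$. It has dimension $3d$, so it is a component of $\cB_d$.

\subsection{Comparison with the Cauchy matrix solutions}

We recall the scheme of \cite[\S3]{YSZ}, stated for general $N$. Assume $\alpha\beta\ne0$, and take any sequences with $(-p_n)^N=\alpha$ and $(-q_m)^N=\beta$. Define $\rho(k)$ by $\wt\rho=(k+p_n)\rho$ and $\wh\rho=(k+q_m)\rho$, with $\rho=1$ at the origin.

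Let $\bK,\bK'$ be square matrices with $\bK^N=(-\bK')^N$. Assume that $\bK$ and $-\bK'$ have disjoint spectra and that $\alpha,\beta$ are not eigenvalues of $\bK^N$. For a constant column $\br^0$ and a constant row $\bs^0$, put
\[
\br=\rho(\bK)\br^0,\qquad\bs=\bs^0\rho(-\bK')^{-1},\qquad\bK\bM+\bM\bK'=\br\bs ,
\]
and assume that $\bI+\bM$ is invertible at all sites. Set
\begin{align}
\label{CM}
E_{n,m}=\big\{\rho(k)\big(f(k)-\bs(k+\bK')^{-1}(\bI+\bM)^{-1}f(\bK)\br\big):\ f\in\C[k]\big\}.
\end{align}

We check that this is a net. Condition \eqref{N1} is evident. The Sylvester equation is solved by
\[
\bM=\frac1{2\pi\sqrt{-1}}\oint(k-\bK)^{-1}\br\bs(k+\bK')^{-1}dk,
\]
where the contour surrounds only the spectrum of $\bK$. So a function $F=f-\bs(k+\bK')^{-1}\xi$ satisfies $F(\bK)\br=f(\bK)\br-\bM\xi$, and the relation $(\bI+\bM)\xi=f(\bK)\br$ is equivalent to $\xi=F(\bK)\br$. Also, $\big(\rho(k)^{-1}-\rho(-\bK')^{-1}\big)(k+\bK')^{-1}$ is regular on the spectrum of $-\bK'$. It follows that $E_{n,m}$ consists of the rational functions $\Psi$ such that
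\begin{itemize}
\item[(a)] $\Psi/\rho$ has no finite poles outside the spectrum of $-\bK'$;
\item[(b)] $\Psi+\bs^0(k+\bK')^{-1}\Psi(\bK)\br^0$ is regular on that spectrum.
\end{itemize}
Condition (b) is independent of $(n,m)$. It is stable under multiplication by $\lambda$, since $(k+\bK')^{-1}(k^N-\bK^N)$ is polynomial. Condition (a) then gives \eqref{N2}.

We call the solutions of these nets \emph{Cauchy matrix solutions}. For $N=3$, the expansion of the element with $f=1$ reproduces the fields $x,z$ of \cite[\S3.2]{YSZ}, and these determine $y$. The free constants in the seed used there amount to multiplying the net by a fixed series $1+O(k^{-1})$. This moves both chains by a constant matrix and does not affect what follows.

Call a chain in $\cB_d$ \emph{split} if it lies in the $GL_N(R/(\lambda-\alpha)^d)$-orbit of a chain of the form $A^0_n=\bigoplus_i(\lambda-\alpha)^{a_i(n)}R_\alpha$.

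\begin{Thm}
\label{T-PWF}
In the variety of oscillatory solutions with periods $(Nd,Ne)$, the Cauchy matrix solutions have the same Zariski closure as the solutions whose two chains are split. This closure contains exactly $F_dF_e$ of the $S_dS_e$ components, where
\[
F_d=\frac1{Nd-N+1}\binom{Nd}{N}.
\]
\end{Thm}

\begin{proof}
\emph{Cauchy matrix solutions have split chains.} Let $k_1,\dots,k_N$ be the roots of $k^N=\alpha$. For $n\ge0$, let $a_i(n)$ count the indices $0\le l<n$ with $p_l=-k_i$. By (a), $E_{n,0}$ consists of the elements of $E_{0,0}$ that vanish to order at least $a_i(n)$ at each $k_i$.

Let $\Gamma_\alpha$ be the matrix whose $i$-th column is the Taylor series of $\Phi(0,0)$ at $k_i$ in the variable $\lambda-\alpha$. The module $E_{0,0}$ contains $\det(k-\bK)\,\C[k]$, so its elements take arbitrary values at the $k_i$. Hence $\Gamma_\alpha$ is invertible. For an oscillatory solution we obtain $A=A^0\Gamma_\alpha^{-1}$, and likewise $B=B^0\Gamma_\beta^{-1}$.

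\emph{They are dense in each split orbit.} Given $A^0$ and $B^0$, take the corresponding periodic sequences $p_n,q_m$. Take
\[
\bK=\mathrm{Diag}(\kappa_a),\qquad-\bK'=\mathrm{Diag}(\kappa'_a),\qquad\br^0=(1,\dots,1)^T,\qquad\bs^0=(\varepsilon_a),
\]
where $\kappa_a'\ne\kappa_a$, $(\kappa'_a)^N=\kappa_a^N$, and the numbers $\kappa_a^N$ are distinct and different from $\alpha,\beta$. A shift by a period conjugates $\bM$, so $\bI+\bM$ is invertible at all sites for small $\varepsilon$. At the origin,
\[
\Phi_i=k^i-\sum_a\frac{\varepsilon_a\kappa_a^i}{k-\kappa_a'}+O(\varepsilon^2).
\]

The data $(w^0,A,B)$ depend only on the jet
\[
J=\big(w^0,\ \Gamma_\alpha\bmod(\lambda-\alpha)^d,\ \Gamma_\beta\bmod(\lambda-\beta)^e\big)\in\C^\nu\times\mathcal G .
\]
The map $J\mapsto(w^0,A,B)$ is a submersion onto the product of $\C^\nu$ and the orbit of $(A^0,B^0)$. It is unchanged when $\Gamma_\alpha$ and $\Gamma_\beta$ are multiplied on the right by diagonal matrices. At $\varepsilon=0$ these diagonal directions are spanned by the variations $\delta\Phi_i=k^if(k)$ at one of the $2N$ roots of $(k^N-\alpha)(k^N-\beta)$. We claim that they span the tangent space of jets together with the variations $\delta\Phi_i=\kappa^i/(k-\kappa')$, even if finitely many values of $\kappa^N$ are forbidden.

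Any linear form on that tangent space can be written as $\sum_i\sum\Res Y_i\,\delta\Phi_i\,dk$, with residues taken at the $2N$ roots and at $\infty$. Here $Y_i$ is rational, has no other poles, and is $O(k^{N-2-i})$ at $\infty$. By the residue theorem, its value on $\kappa^i/(k-\kappa')$ is $-\sum_i\kappa^iY_i(\kappa')$. Suppose that all these values vanish. Then the polynomial $\sum_i\kappa^iY_i(k)$ in $\kappa$ is divisible by $(\kappa^N-k^N)/(\kappa-k)$, so $Y_i=k^{N-1-i}Y_{N-1}$. If the form also vanishes on the diagonal directions, then $\Res k^{N-1}fY_{N-1}\,dk=0$ at each root for all $f$. So $Y_{N-1}$ has no finite poles. As it vanishes at $\infty$, it is zero. This proves the claim.

We can therefore choose finitely many pairs $(\kappa_a,\kappa'_a)$, one after another, so that $\varepsilon\mapsto(w^0,A,B)$ is a submersion at $\varepsilon=0$. Its image is Zariski dense in the product of $\C^\nu$ and the orbit.

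\emph{Counting.} There are finitely many split orbits. So a component lies in the closure exactly when each of its two factors contains a dense split orbit. Split orbits are the Jordan orbits of \cite{F}. For equal Jordan blocks, \cite[Proposition 2]{F} states that the components with a dense Jordan orbit correspond bijectively to the noncrossing partitions of $\{1,\dots,Nd\}$ into $N$ blocks of size $d$. By Kreweras's formula \cite{K}, there are $F_d$ such partitions.
\end{proof}

\begin{Remark}
For fixed $N$, the number $F_d$ is a polynomial in $d$, while $S_d$ grows exponentially. For the lpBSQ equation the first values are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
period $3d$&3&6&9&12&15\\ \hline
$S_d$&1&5&42&462&6006\\ \hline
$F_d$&1&5&12&22&35\\ \hline
\end{tabular}
\end{center}
By Theorems \ref{T-GD} and \ref{T-PWF}, all $(3,3)$-periodic solutions of \eqref{BSQ} form one irreducible variety of dimension nine, in which the Cauchy matrix solutions are dense. On the component \eqref{flags}, the group acts through $PGL_3(\C)$, which has dimension eight. For $d\ge3$ this component therefore has no dense orbit. Hence \eqref{BSQ-sol} with generic data \eqref{flags} gives explicit solutions that are not even limits of oscillatory Cauchy matrix solutions with the same periods.
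\end{Remark}

\subsection{Lattice BSQ-type equations}

The extended lpBSQ equation of \cite{H,ZZN} belongs to a cubic $g(k)=k^3+g_2k^2+g_1k$. It is obtained from \eqref{BSQ} by taking $\alpha=g(-p)$ and $\beta=g(-q)$, and adding $-g_2(\wht x-x)-g_1$ to the right-hand side of the last equation. Put
\[
a_s=-g_2s/3,\qquad c_s=g_1s/3+g_2^2s(s-3)/18,\qquad b_s=a_sa_{s+1}-c_{s+1}.
\]
Then $a_{s+3}-a_s=-g_2$ and $c_{s+3}-c_s=g_1-g_2a_s$. These two relations show that
\[
(x,y,z)\mapsto(x+a_s,\ y+a_{s+1}x+b_s,\ z+a_{s-1}x+c_s)
\]
maps the solutions of \eqref{BSQ} bijectively to those of the extended equation. We claim no novelty for this substitution (cf.\ \cite{H,HZ}). It carries Theorem \ref{T-GD} over to the extended equation, whose oscillatory solutions sit on a polynomial background.

Other BSQ-type equations are reached through the usual Miura relations \cite{HZ,ZZN}. Let $N=3$, and let $\gamma_1,\gamma_2$ be distinct and different from $\alpha,\beta$. Put $\varphi=T|_{\lambda=\gamma_1}\varphi^0$ and $\theta=\theta^0T^{-1}|_{\lambda=\gamma_2}$, for a constant column $\varphi^0$ and a constant row $\theta^0$. By \eqref{Lax} and \eqref{key}, the triple $(X,Y,Z)=((-1)^s\varphi_0,(-1)^s\varphi_1,x)$ solves the reversed (A-2) equation
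\[
Y=X\wt Z-\wt X=X\wh Z-\wh X,\qquad \wht Y=\wht XZ+\frac{(\gamma_1-\alpha)\wh X-(\gamma_1-\beta)\wt X}{\wh Z-\wt Z}.
\]

If $\varphi_0$ vanishes nowhere, then $(X,Y,Z)=(\theta\varphi/(\gamma_2-\gamma_1),\theta_2,\varphi_0)$ solves the (C-3) equation
\[
\wt YZ=X-\wt X,\quad\wh YZ=X-\wh X,\quad
Y\wht Z=Z\,\frac{(\gamma_1-\alpha)\wt Y\wh Z-(\gamma_1-\beta)\wh Y\wt Z}{\wt Z-\wh Z}+(\gamma_2-\gamma_1)\wht X .
\]
The first two relations hold because $\lambda$ enters $\cL$ and $\cM$ only in the lower left corner. For the third, the last two columns of the Lax matrices give $\Delta\wht Y=\wh Y-\wt Y$ and
\[
\wht\theta\,\wht\varphi=Y\wht Z+\wt Y\big(\wht\varphi_1-x\wht\varphi_0\big)+(\gamma_1-\beta)\wht Y\wt Z .
\]
It remains to use \eqref{key} and $\Delta Z=\wt Z-\wh Z$.

The extended (C-3) equation has the same form, and (C-4) follows from it by the point transformation of \cite[\S4]{ZZN}. Over an oscillatory solution, a shift by $3d$ in $n$ multiplies $\varphi$ by $(\gamma_1-\alpha)^d$ and $\theta$ by $(\gamma_2-\alpha)^{-d}$. So the (A-2) and (C-3) fields are periodic up to constant multipliers, for all $\varphi^0$ and $\theta^0$.

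\section{Conclusions}

We have classified the oscillatory solutions of the ABS equations and of the lattice GD hierarchy, for all periods. In both cases the condition on B\"acklund transforms makes the monodromy scalar, and the solutions are described by the factorizations of a scalar into Lax matrices. These factorizations are walks round trees for the ABS list and points of a Springer fibre for the GD hierarchy. Plane wave factors produce only the factorizations that are diagonal in a fixed basis, which is why they miss most families for large periods.

The results have three limitations. Singular solutions of the ABS equations are not covered. For the (A-2), (C-3) and (C-4) equations we construct solutions but do not prove completeness. Finally, doubly periodic solutions need not be oscillatory (Remark \ref{R-non}), and for those we settle only the existence question for $\mathrm{H1}$.

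Theorem \ref{T-H1} suggests asking whether the number of sites of a torus carrying a solution of the $N$-th GD equation is always divisible by $N$. For oscillatory solutions each of the two periods is divisible by $N$, by Theorem \ref{T-GD}. For general solutions with $N\ge3$ we do not know the answer.

\appendix
\section{The ABS list}

We use the parameters of \cite{ABS}, with $\mathrm{Q4}$ in Jacobi form with modulus $\mathsf k$ (cf.\ \cite{ABS2}). The polynomials $Q$ are
\begin{align*}
\mathrm{H1}:\ &(u-\wht u)(\wh u-\wt u)-\alpha+\beta,\\
\mathrm{H2}:\ &(u-\wht u)(\wt u-\wh u)+(\beta-\alpha)(u+\wt u+\wh u+\wht u)+\beta^2-\alpha^2,\\
\mathrm{H3}_\delta:\ &\alpha(u\wt u+\wh u\wht u)-\beta(u\wh u+\wt u\wht u)+\delta(\alpha^2-\beta^2),\\
\mathrm{A1}_\delta:\ &\alpha(u+\wh u)(\wt u+\wht u)-\beta(u+\wt u)(\wh u+\wht u)-\delta^2\alpha\beta(\alpha-\beta),\\
\mathrm{A2}:\ &(\beta^2-\alpha^2)(u\wt u\wh u\wht u+1)+\beta(\alpha^2-1)(u\wh u+\wt u\wht u)-\alpha(\beta^2-1)(u\wt u+\wh u\wht u),\\
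\mathrm{Q1}_\delta:\ &\alpha(u-\wh u)(\wt u-\wht u)-\beta(u-\wt u)(\wh u-\wht u)+\delta^2\alpha\beta(\alpha-\beta),\\
\mathrm{Q2}:\ &\alpha(u-\wh u)(\wt u-\wht u)-\beta(u-\wt u)(\wh u-\wht u)\\
&\quad+\alpha\beta(\alpha-\beta)(u+\wt u+\wh u+\wht u-\alpha^2+\alpha\beta-\beta^2),\\
\mathrm{Q3}_\delta:\ &(\beta^2-\alpha^2)(u\wht u+\wt u\wh u)+\beta(\alpha^2-1)(u\wt u+\wh u\wht u)-\alpha(\beta^2-1)(u\wh u+\wt u\wht u)\\
&\quad-\delta^2(\alpha^2-\beta^2)(\alpha^2-1)(\beta^2-1)/(4\alpha\beta),\\
\mathrm{Q4}:\ &\sn\alpha\,(u\wt u+\wh u\wht u)-\sn\beta\,(u\wh u+\wt u\wht u)\\
&\quad-\sn(\alpha-\beta)\big(\wt u\wh u+u\wht u-\sn\alpha\sn\beta\,(1+\mathsf k^2u\wt u\wh u\wht u)\big).
\end{align*}

{\small
\begin{thebibliography}{99}

\bibitem{ABS} Adler, V.E., Bobenko, A.I., Suris, Yu.B.: Classification of integrable equations on quad-graphs. The consistency approach. Commun. Math. Phys. {\bf 233}, 513--543 (2003)

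\bibitem{ABS2} Adler, V.E., Bobenko, A.I., Suris, Yu.B.: Discrete nonlinear hyperbolic equations. Classification of integrable cases. Funct. Anal. Appl. {\bf 43} (2009)

\bibitem{AV} Adler, V.E., Veselov, A.P.: Cauchy problem for integrable discrete equations on quad-graphs. Acta Appl. Math. {\bf 84}, 237--262 (2004); corrected version, arXiv:math-ph/0211054

\bibitem{AN} Atkinson, J., Nijhoff, F.W.: A constructive approach to the soliton solutions of integrable quadrilateral lattice equations. Commun. Math. Phys. {\bf 299}, 283--304 (2010)

\bibitem{BS} Bobenko, A.I., Suris, Yu.B.: Integrable systems on quad-graphs. Int. Math. Res. Not. {\bf 2002}(11), 573--611 (2002)

\bibitem{CLO} Cho, J., Leschke, K., Ogata, Y.: Periodic discrete Darboux transforms. arXiv:2307.02649 (2023)

\bibitem{FZ} Feng, W., Zhao, S.L.: Oscillatory solutions for lattice Korteweg-de Vries-type equations. Z. Naturforsch. A {\bf 73}, 91--98 (2018)

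\bibitem{FZZ} Feng, W., Zhao, S.L., Zhang, D.J.: Exact solutions to lattice Boussinesq-type equations. J. Nonlinear Math. Phys. {\bf 19}, 1250031 (2012)

\bibitem{FKK} Fontaine, B., Kamnitzer, J., Kuperberg, G.: Buildings, spiders, and geometric Satake. Compos. Math. {\bf 149}, 1871--1912 (2013)

\bibitem{F} Fresse, L.: On the singularity of some special components of Springer fibers. arXiv:1004.4839 (2010)

\bibitem{HL} Hambly, B., Lyons, T.: Uniqueness for the signature of a path of bounded variation and the reduced path group. Ann. of Math. {\bf 171}, 109--167 (2010)

\bibitem{H} Hietarinta, J.: Boussinesq-like multi-component lattice equations and multi-dimensional consistency. J. Phys. A: Math. Theor. {\bf 44}, 165204 (2011)

\bibitem{HZ} Hietarinta, J., Zhang, D.J.: Discrete Boussinesq-type equations. In: Nonlinear Systems and Their Remarkable Mathematical Structures, Vol. 3, CRC Press, 54--101 (2022)

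\bibitem{K} Kreweras, G.: Sur les partitions non crois\'ees d'un cycle. Discrete Math. {\bf 1}, 333--350 (1972)

\bibitem{M} Monsky, P.: On dividing a square into triangles. Amer. Math. Monthly {\bf 77}, 161--164 (1970)

\bibitem{NAH} Nijhoff, F.W., Atkinson, J., Hietarinta, J.: Soliton solutions for ABS lattice equations: I. Cauchy matrix approach. J. Phys. A: Math. Theor. {\bf 42}, 404005 (2009)

\bibitem{GD} Nijhoff, F.W., Papageorgiou, V.G., Capel, H.W., Quispel, G.R.W.: The lattice Gel'fand-Dikii hierarchy. Inverse Probl. {\bf 8}, 597--621 (1992)

\bibitem{NW} Nijhoff, F.W., Walker, A.J.: The discrete and continuous Painlev\'e VI hierarchy and the Garnier systems. Glasgow Math. J. {\bf 43A}, 109--123 (2001)

\bibitem{SW} Segal, G., Wilson, G.: Loop groups and equations of KdV type. Publ. Math. IH\'ES {\bf 61}, 5--65 (1985)

\bibitem{Sp} Spaltenstein, N.: Classes unipotentes et sous-groupes de Borel. Lecture Notes in Math. {\bf 946}, Springer (1982)

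\bibitem{T} Takasaki, K.: Direct linearization, Cauchy matrix and Sato Grassmannian. arXiv:2608.24538 (2026)

\bibitem{TZZ} Tela, G.Y., Zhao, S.L., Zhang, D.J.: On the fourth-order lattice Gel'fand-Dikii equations. SIGMA {\bf 19}, 007 (2023)

\bibitem{WZ} Wang, J., Zhao, S.L.: Cauchy matrix approach for $\mathrm{H2^a}$ and $\mathrm{H3^m_\delta}$ equations in the torqued Adler-Bobenko-Suris list. arXiv:2612.00933 (2026)

\bibitem{WZZ} Wu, H., Zheng, H.C., Zhang, D.J.: Oscillatory solutions of lattice potential Korteweg-de Vries equation. Commun. Appl. Math. Comput. {\bf 30}, 482--489 (2016)

\bibitem{YSZ} Yan, K., Sun, Y.Y., Zhao, S.L.: Revisit to solutions for Adler-Bobenko-Suris lattice equations and lattice Boussinesq-type equations. arXiv:2306.04867 (2023)

\bibitem{ZZ} Zhang, D.J., Zhao, S.L.: Solutions to ABS lattice equations via generalized Cauchy matrix approach. Stud. Appl. Math. {\bf 131}, 72--103 (2013)

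\bibitem{ZZN} Zhang, D.J., Zhao, S.L., Nijhoff, F.W.: Direct linearization of extended lattice BSQ systems. Stud. Appl. Math. {\bf 129}, 220--248 (2012)

\end{thebibliography}}
\end{document}
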